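\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of the global estimates]
{A short proof of the global estimates for the Hartree-Fock-Bogoliubov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chong, Grillakis, Machedon and Zhao showed that the pair density $\Lambda(t,x,y)$ of the
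Bosonic Hartree-Fock-Bogoliubov system has $\frac12+\epsilon$ derivatives in each space
variable bounded in $L^2$, uniformly in time and in the particle number $N$. We give a short
proof under the same hypotheses, including the critical scaling $\beta=1$. It needs neither
Strichartz estimates nor a subdivision of the time axis. The ingredients are the conservation
laws, the free dispersive inequality, and one Morawetz multiplier, applied once to the density
matrix and once to a resolvent.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a global Sobolev bound, due to Chong, Grillakis, Machedon and Zhao
\cite{CGMZ}, for the system \eqref{phieq}, \eqref{leq}, \eqref{geq} below. We begin with a few
words on where that system comes from.

Consider $N$ Bosons in $\R^3$ with Hamiltonian
\[
-\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{i<j}V_N(x_i-x_j),\qquad
V_N(x)=N^{3\beta}V(N^\beta x),
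\]
where $0\le\beta\le1$ and
\begin{equation}\label{Vhyp}
V\in C_0^\infty(\R^3)\ \text{ is non-negative, radial, and non-increasing in }|x|.
\end{equation}
In Fock space, one approximates the evolution of a condensate by a squeezed coherent state. Such a
state is determined by a function $\phi(t,x)$ and a symmetric pair excitation kernel $k(t,x,y)$.
Coherent states were used for this purpose in \cite{RS}, and the correction involving $k$ in
\cite{GMM}. The coupled equations for $\phi$ and $k$ come from \cite{GM2013}, \cite{GM2017}
and, for general quasi-free states, from \cite{BBCFS}, \cite{BSS}. Nothing about Fock space
will be needed here.

Write $\circ$ for composition of kernels, and let
\[
\sh(k)=k+\tfrac1{3!}\,k\circ\bar k\circ k+\cdots,\qquad
\ch(k)=\delta(x-y)+\tfrac1{2!}\,\bar k\circ k+\cdots.
\]
The unknowns are $\phi$ and
\begin{equation}\label{defs}
\Gamma=\bar\phi\otimes\phi+\frac1N\,\overline{\sh(k)}\circ\sh(k),\qquad
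\Lambda=\phi\otimes\phi+\frac1{2N}\sh(2k).
\end{equation}
With $\rho(x)=\Gamma(x,x)$, and with the dependence on $t$ and $N$ left implicit, the equations
are
\begin{align}
&\Big\{\frac1i\partial_t-\Delta_x\Big\}\phi(x)
=-\int V_N(x-z)\Big\{\rho(z)\phi(x)+\bar\Gamma(x,z)\phi(z)\label{phieq}\\
&\hspace{4.5cm}+\Lambda(x,z)\bar\phi(z)-2|\phi(z)|^2\phi(x)\Big\}\,dz,\notag\\
&\Big\{\frac1i\partial_t-\Delta_x-\Delta_y+\frac1NV_N(x-y)\Big\}\Lambda(x,y)\label{leq}\\
&\quad=-\int\big(V_N(x-z)+V_N(y-z)\big)\Big\{\rho(z)\Lambda(x,y)+\Lambda(x,z)\Gamma(z,y)\notag\\
&\hspace{3.5cm}+\bar\Gamma(x,z)\Lambda(z,y)-2|\phi(z)|^2\phi(x)\phi(y)\Big\}\,dz,\notag\\
&\Big\{\frac1i\partial_t-\Delta_x+\Delta_y\Big\}\bar\Gamma(x,y)\label{geq}\\
&\quad=-\int\big(V_N(x-z)-V_N(y-z)\big)\Big\{\rho(z)\bar\Gamma(x,y)+\Lambda(x,z)\bar\Lambda(z,y)\notag\\
&\hspace{3.5cm}+\bar\Gamma(x,z)\bar\Gamma(z,y)-2|\phi(z)|^2\phi(x)\bar\phi(y)\Big\}\,dz.\notag
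\end{align}
As in \cite{CGMZ}, the data are smooth: $\phi$ and $\sh(k)$ lie in a high $H^s$ space, with no
uniformity in $N$. For fixed $N$ the potential is smooth, so this regularity persists by the
usual Gr\"onwall argument. It serves only to justify the computations.

The particle number $\tr\Gamma=\int\rho\,dx$ and the energy
\begin{equation}\label{energy}
E=\tr\{\nabla_x\cdot\nabla_y\Gamma\}+\frac12\iint V_N(x-y)\LL(x,y)\,dx\,dy
\end{equation}
do not depend on $t$; see \cite{GM2013}, \cite{GM2017}, \cite{BBCFS}. Here
\begin{equation}\label{Ldef}
\LL(x,y)=\rho(x)\rho(y)+|\Gamma(x,y)|^2+|\Lambda(x,y)|^2-2|\phi(x)|^2|\phi(y)|^2 .
\end{equation}
If both quantities are bounded, then $\Lambda=R+\frac1N\sh(k)$, where the first summand is
regular and the second is small:
\begin{equation}\label{split}
\big\|\la\nabla_x\ra\la\nabla_y\ra R\big\|_{L^2}\le C,\qquad
\Big\|\frac1N\sh(k)\Big\|_{H^1}^2\le\frac CN .
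\end{equation}
This is checked in Proposition \ref{fixed}. Our purpose is to give a short proof of the main
theorem of \cite{CGMZ}.

\begin{theorem}\label{goal}
Assume \eqref{Vhyp} and $0\le\beta\le1$. Let $\phi,\Lambda,\Gamma$, of the form \eqref{defs},
solve \eqref{phieq}, \eqref{leq}, \eqref{geq} with smooth data such that
\[
\tr\Gamma(0)\le C_0,\qquad E(0)\le C_0,\qquad
\big\||\nabla_x||\nabla_y|\Lambda(0)\big\|_{L^2}\le C_0N .
\]
Then there are $\epsilon>0$ and $C$, independent of $t$ and $N$, such that
\[
\iint\big||\nabla_x|^{\frac12+\epsilon}|\nabla_y|^{\frac12+\epsilon}\Lambda(t,x,y)\big|^2dx\,dy\le C.
\]
\end{theorem}

This norm governs the time of existence in the local theory of \cite{GM2019}. The estimates of
\cite{CGMZ} are an input to the global space-time bounds of \cite{CDGMZ} for $\beta<1$, and of
\cite{Huang} for $\beta=1$ and small potentials. For $\beta=0$, decay estimates for the related
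linear Bogoliubov flow are proved in \cite{NRS}.

As in \cite{CGMZ}, the work lies in a bound which may lose a power of $N$.

\begin{theorem}\label{poly}
In the setting of Theorem \ref{goal} there are $p\ge0$ and $C$, independent of $t$ and $N$,
such that
\[
\big\||\nabla_x||\nabla_y|\Lambda(t)\big\|_{L^2}^2\le CN^p .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{goal}, assuming Theorem \ref{poly}]
Take $\epsilon=\frac1{2p+2}$. By \eqref{split}, $R$ satisfies the required bound, and
$g=\frac1N\sh(k)=\Lambda-R$ satisfies
\[
\big\||\nabla_x|^{\frac12}|\nabla_y|^{\frac12}g\big\|_{L^2}^2\le CN^{-1},\qquad
\big\||\nabla_x||\nabla_y|g\big\|_{L^2}^2\le CN^p .
\]
H\"older's inequality on the Fourier side gives
\[
\big\||\nabla_x|^{\frac12+\epsilon}|\nabla_y|^{\frac12+\epsilon}g\big\|_{L^2}^2
\le CN^{-(1-2\epsilon)+2\epsilon p}=C.\qedhere
\]
\end{proof}

\begin{remark}
In \cite{CGMZ} the interpolation is applied to $\frac1{2N}\sh(2k)$, using the bound
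$\|\nabla\frac1{2N}\sh(2k)\|_{L^2}^2\le C/N$ (formula (14) of the arXiv version). That bound
does not follow from the hypotheses. For example, if $\phi=0$ and $\sh(k)=\sqrt N f\otimes f$,
with $f$ a real Schwartz function of norm one, then
$\frac1{2N}\sh(2k)=(1+\frac1N)^{1/2}f\otimes f$. This is why we use \eqref{split} instead.
\end{remark}

The proof of Theorem \ref{poly} in \cite{CGMZ} rests on Strichartz estimates in three systems of
mixed coordinates, including end-points; see also \cite{Hong} for related estimates. They are
obtained from an adaptation of the Keel-Tao argument \cite{KT}, the Christ-Kiselev lemma, and
Yajima's results on $-\Delta+V$ \cite{Yajima}. They are then applied on time intervals where a
Morawetz norm is small. Three observations allow us to dispense with these steps.

First, since powers of $N$ may be lost, scale invariant estimates are unnecessary. Between bounded
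weights that lie in $L^{5/2}$, the free propagator has norm $O(\la t\ra^{-6/5})$. This is
integrable, so Young's inequality takes the place of the end-point theory.

Second, the direct and exchange terms in \eqref{leq} are self-adjoint and can be kept on the
left-hand side. Only their commutators with derivatives act as forcing terms. For the exchange
term the commutator involves $(\nabla_x+\nabla_y)\Gamma$. This is controlled by a positive term of
the Morawetz identity which is discarded in \cite{CGMZ}.

Third, the remaining unknown is the space-time $L^2$ norm $\KK$ of $\Lambda$, or of
$\nabla\Lambda$, near $x=y$. Because of the conservation laws it satisfies a \emph{sublinear}
inequality, $\KK\le CN^c(1+\KK^{4/5})$. No smallness is needed to close the estimate.

No result of \cite{CGMZ} is used below. Apart from the two conservation laws, we rely only on
textbook facts. On the other hand, we do not recover the Strichartz estimates of that paper, and
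the exponent $p$ given by our argument is larger than the value $13$ obtained there.

\section{Local decay estimates}\label{linear}

We work on a finite interval $[0,T]$. The notation $X\lesssim Y$ means $X\le CY$, and
$X\lessapprox Y$ means $X\le CN^cY$, with $C$ and $c$ independent of $N$ and $T$. We write
$\|\cdot\|$ for the $L^2$ norm in the space variables, and
\[
\|u\|_{L^2_T}^2=\int_0^T\|u(t)\|^2dt,\qquad \|u\|_{L^\infty_T}=\sup_{0\le t\le T}\|u(t)\|.
\]
Inner products are linear in the second argument.

\subsection{Set-up}
Fix a radial $\chi\in C_0^\infty(\R^3)$ with $0\le\chi\le1$, equal to $1$ on a ball about the
origin which contains the support of $V$. Then $\chi=1$ on the support of $V_N$, and
$|\partial^\alpha V_N|\lessapprox\chi$. Let $v=\frac1NV_N$. When $\chi$ or $v$ multiplies a
function on $\R^6$, it is evaluated at $x-y$. Put
\[
H_0=-\Delta_x-\Delta_y=-2\Delta_{x-y}-2\Delta_{x+y},\qquad H=H_0+v .
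\]

For a function $m$ on $\R^3$ let $|m|_*=\|m\|_{L^{5/2}}+\|m\|_{L^\infty}$. An
\emph{$x$-weight} is a real measurable function $m(t,x)$ with $|m(t)|_*\le1$ for all $t$, and
\emph{$y$-weights} $m(t,y)$ are defined in the same way. A \emph{weight} is an $x$-weight, a
$y$-weight, or the function $\chi(x-y)$. Forcing terms will be measured by
\[
\|F\|_Z=\inf\Big\{\sum_j\|f_j\|_{L^2_T}\ :\ F=\sum_jm_jf_j,\ \ m_j\text{ weights}\Big\},
\]
where the sums are finite. We write $\|F\|_{Z_x}$ if only $x$-weights are allowed. Thus
$\|F\|_{L^2_T}\le\|F\|_Z\le\|F\|_{Z_x}$, and exchanging $x$ and $y$ does not change $\|F\|_Z$.
Normalizing $m$ at each time, we get, for any real $m(t,x)$,
\begin{equation}\label{normalize}
\|mf\|_{Z_x}\le\Big(\int_0^T|m(t)|_*^2\,\|f(t)\|^2dt\Big)^{1/2}.
\end{equation}

Let $B(t)$ be a norm continuous family of bounded self-adjoint operators on $L^2(\R^3)$. We write
$B_x$ and $B_y$ for $B$ acting in the indicated variable, and assume that
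\begin{equation}\label{Bhyp}
\|B_xu\|_{Z_x}\lessapprox\|u\|_{L^\infty_T}\qquad\text{for all }u\in C([0,T];L^2(\R^6)).
\end{equation}
By symmetry, $\|B_yu\|_Z\lessapprox\|u\|_{L^\infty_T}$ as well. The Dyson series shows that
$-\Delta+B(t)$ and $H+B_x(t)+B_y(t)$ generate unitary propagators. In this section solutions are
continuous in $L^2$ and are understood in the sense of Duhamel's formula.

\subsection{Statement of the estimate}

\begin{theorem}\label{lin}
Assume \eqref{Vhyp} and \eqref{Bhyp}. If
\begin{equation}\label{lineq}
\Big\{\frac1i\partial_t+H+B_x+B_y\Big\}u=F,
\end{equation}
then
\[
\|u\|_{L^\infty_T}+\|\chi u\|_{L^2_T}\lessapprox\|u(0)\|+\|F\|_Z .
\]
\end{theorem}

\subsection{Two standard estimates}
The first lemma is a form of the smoothing estimates of Kato \cite{Kato}, and of Iorio and
O'Carroll \cite{IO} for weights in different variables.

\begin{lemma}\label{free}
Let $m_1,m_2$ be weights, excluding the case that one is an $x$-weight and the other a
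$y$-weight. Then
\begin{gather}
\|m_1e^{-itH_0}g\|_{L^2_T}\lesssim\|g\|,\label{free1}\\
\Big\|\int_0^t\big\|m_1(t)e^{-i(t-s)H_0}m_2(s)f(s)\big\|\,ds\Big\|_{L^2[0,T]}
\lesssim\|f\|_{L^2_T}.\label{free2}
\end{gather}
\end{lemma}

\begin{proof}
On $\R^3$ the operator $e^{it\Delta}$ is unitary, and maps $L^{10/9}$ to $L^{10}$ with norm
$O(|t|^{-6/5})$. By H\"older's inequality, for any functions $n_1,n_2$ on $\R^3$,
\begin{equation}\label{threeD}
\|n_1e^{it\Delta}n_2\|_{L^2\to L^2}\lesssim\la t\ra^{-6/5}|n_1|_*|n_2|_* .
\end{equation}
We claim that on $\R^6$
\begin{equation}\label{sixD}
\|m_1(t)e^{-i(t-s)H_0}m_2(s)\|_{L^2\to L^2}\lesssim\la t-s\ra^{-6/5}.
\end{equation}
If $m_1=m_2=\chi$, apply \eqref{threeD} in the variable $x-y$. Otherwise, after taking adjoints
and exchanging $x$ and $y$ if necessary, $m_2$ is an $x$-weight, and $m_1$ is an $x$-weight or
$\chi(x-y)$. The operator is then
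\[
\big(m_1(t)e^{i(t-s)\Delta_x}m_2(s)\big)\,e^{i(t-s)\Delta_y}.
\]
The last factor is unitary. To the first we apply \eqref{threeD} for each fixed $y$, noting that
$|\cdot|_*$ is translation invariant. This proves \eqref{sixD}.

Since $\la t\ra^{-6/5}$ is integrable, Young's inequality gives \eqref{free2}, even with
$\int_0^T$ in place of $\int_0^t$. For $m_2=m_1$, this bounds the composition of the map
$g\mapsto m_1e^{-itH_0}g$ with its adjoint, and \eqref{free1} follows.
\end{proof}

The only Morawetz weight in this paper is $a(x)=\la x\ra=(1+|x|^2)^{1/2}$ on $\R^3$. Its
derivatives of positive order are bounded, and
\begin{equation}\label{a}
|\nabla a|\le1,\qquad \nabla^2a\ge a^{-3}I,\qquad -\Delta^2a=15\,a^{-7}.
\end{equation}
Positive commutators for repulsive potentials go back to Lavine \cite{Lavine}. The next proof
follows the multiplier method of Perthame and Vega \cite{PerV}.

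\begin{lemma}\label{resolvent}
$\|\chi(H-\zeta)^{-1}\chi\|_{L^2\to L^2}\lesssim N$, uniformly in $\zeta\in\mathbb C\setminus\R$.
\end{lemma}

\begin{proof}
A Fourier transform in $x+y$ only shifts $\re\zeta$. So it suffices to prove
$\|\chi u\|\lesssim N\|f\|$ whenever $u\in H^2(\R^3)$ and
\begin{equation}\label{helm}
(-\Delta+q-\zeta)u=\chi f,\qquad q=v/2 .
\end{equation}
Note that $0\le q\lesssim N^2$ and $\nabla a\cdot\nabla q\le0$. Let
$n^2=\int_{\operatorname{supp}\chi}(|u|^2+|\nabla u|^2)$. We show $n\lesssim N\|f\|$, and may
assume $\|f\|\le n$.

Put $Au=2\nabla a\cdot\nabla u+(\Delta a)u$. Integration by parts and \eqref{a} give
\[
\re\la(-\Delta+q)u,Au\ra
=\int\Big(2\nabla\bar u\cdot(\nabla^2a)\nabla u-\frac12(\Delta^2a)|u|^2
-(\nabla a\cdot\nabla q)|u|^2\Big)\gtrsim n^2 .
\]
Since $\la u,Au\ra=2i\im\int\bar u\,\nabla a\cdot\nabla u$, equation \eqref{helm} yields
\begin{equation}\label{mult}
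n^2\lesssim|\im\zeta|\,\|u\|\,\|\nabla u\|+\|f\|\,n .
\end{equation}
Let $b=\|f\|\,\|\chi u\|$. Pairing \eqref{helm} with $u$ and taking imaginary and real parts,
we find
\[
|\im\zeta|\,\|u\|^2\le b,\qquad\|\nabla u\|^2\le|\zeta|\,\|u\|^2+b .
\]
Pairing it with $\chi^2u$, we find $|\zeta|\,\|\chi u\|^2\lesssim N^2n^2$. Therefore
\[
|\im\zeta|^2\|u\|^2\|\nabla u\|^2\le b\,|\im\zeta|\big(|\zeta|\,\|u\|^2+b\big)
\le2|\zeta|\,b^2\lesssim N^2n^2\|f\|^2 ,
\]
and \eqref{mult} becomes $n^2\lesssim Nn\|f\|$.
\end{proof}

\subsection{Proof of Theorem \ref{lin}}
\emph{Step 1: the equation without $B$.} We show that
\begin{equation}\label{step1}
\|\chi u\|_{L^2_T}\lessapprox\|u(0)\|+\|G\|_Z
\qquad\text{if}\qquad\Big\{\frac1i\partial_t+H\Big\}u=G .
\end{equation}
Let $u_1$ solve $\{\frac1i\partial_t+H_0\}u_1=G$ with $u_1(0)=u(0)$. In Lemma \ref{free} the
weight $m_1=\chi$ may be paired with any $m_2$, so
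$\|\chi u_1\|_{L^2_T}\lesssim\|u(0)\|+\|G\|_Z$. The difference $u_2=u-u_1$ has zero data and
solves
\[
\Big\{\frac1i\partial_t+H\Big\}u_2=\chi g,\qquad g=-vu_1 .
\]
Extend $g$ by zero for $t>T$, and extend $u_2$ as a solution; it stays bounded in $L^2$. For
$\im\zeta=\delta>0$, the transform $\tilde u_2(\zeta)=\int_0^\infty e^{i\zeta t}u_2(t)\,dt$ equals
$(H-\zeta)^{-1}\chi\tilde g(\zeta)$. By Lemma \ref{resolvent} and Plancherel's theorem in
$\re\zeta$,
\[
\|e^{-\delta t}\chi u_2\|_{L^2_T}\lesssim N\|g\|_{L^2_T}\lessapprox\|\chi u_1\|_{L^2_T}.
\]
Letting $\delta\to0$ proves \eqref{step1}.

\smallskip
\emph{Step 2: the homogeneous equation.} Let $w$ solve \eqref{lineq} with $F=0$, normalized so
that $\|w(t)\|=1$ for all $t$. We show that
\begin{equation}\label{step2}
\|mw\|_{L^2_T}\lessapprox1\qquad\text{for every weight }m .
\end{equation}
For $m=\chi$, use \eqref{step1} with $G=-(B_x+B_y)w$, and \eqref{Bhyp}.

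Now let $m$ be an $x$-weight, and let $U_y(t,s)$ be the propagator of $-\Delta_y+B_y(t)$. Then
\[
w(t)=U_y(t,0)e^{it\Delta_x}w(0)-i\int_0^tU_y(t,s)e^{i(t-s)\Delta_x}(vw+B_xw)(s)\,ds .
\]
Unitary operators acting in $y$ commute with $m(t,x)$. So, after multiplying by $m(t)$ and taking
norms, we may replace $U_y(t,s)$ by $e^{i(t-s)\Delta_y}$:
\[
\|m(t)w(t)\|\le\|m(t)e^{-itH_0}w(0)\|
+\int_0^t\big\|m(t)e^{-i(t-s)H_0}(\chi vw+B_xw)(s)\big\|\,ds .
\]
No $y$-weight occurs here, and Lemma \ref{free} gives
\[
\|mw\|_{L^2_T}\lesssim1+\|vw\|_{L^2_T}+\|B_xw\|_{Z_x}\lessapprox1,
\]
by the case $m=\chi$ and \eqref{Bhyp}. The case of a $y$-weight is symmetric.

\smallskip
\emph{Step 3: duality.} Let $u$ solve \eqref{lineq}, and let $w$ be as in Step 2. Then
\[
\la w(t),u(t)\ra=\la w(0),u(0)\ra+i\int_0^t\la w,F\ra\,ds .
\]
If $F=\sum m_jf_j$, the integral is at most $\sum\|m_jw\|_{L^2_T}\|f_j\|_{L^2_T}$ in absolute
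value. For a given $t$, the unit vector $w(t)$ is arbitrary. Hence \eqref{step2} gives
$\|u\|_{L^\infty_T}\lessapprox\|u(0)\|+\|F\|_Z$. The bound for $\chi u$ now follows from
\eqref{step1} with $G=F-(B_x+B_y)u$, and \eqref{Bhyp}. \qed

\section{Proof of Theorem \ref{poly}}

The hypotheses of Theorem \ref{goal} are in force from now on. The system is invariant under time
reversal combined with complex conjugation, so we consider only $t\ge0$.

\subsection{A priori bounds}
Introduce the function
\[
\Psi(x)=(\phi(x),\psi(x))\in\mathbb C\oplus L^2(\R^3),\qquad\psi(x)=N^{-1/2}\sh(k)(x,\cdot),
\]
and write $|\cdot|$ for the norm in this Hilbert space. Since $\sh(k)$ is symmetric,
\begin{equation}\label{gram}
\Gamma(x,y)=\la\Psi(x),\Psi(y)\ra,\qquad\rho=|\Psi|^2,\qquad|\Gamma(x,y)|^2\le\rho(x)\rho(y).
\end{equation}

\begin{proposition}[Consequences of the conservation laws]\label{fixed}
We have $\LL\ge0$. Uniformly in $t$, the bounds \eqref{split} hold, and
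\begin{gather}
\int(|\Psi|^2+|\nabla\Psi|^2)\,dx\lesssim1,\qquad\|\Lambda\|_{H^1}\lesssim1,\label{H1}\\
\int\big(|\Gamma(x,y)|^2+|\nabla_y\Gamma(x,y)|^2\big)\,dy\lesssim\rho(x).\label{row}
\end{gather}
\end{proposition}

\begin{proof}
By Cauchy-Schwarz,
\begin{align*}
\sqrt{\rho(x)\rho(y)}&\ge|\phi(x)\phi(y)|+|\psi(x)||\psi(y)|,\\
|\Gamma(x,y)|&\ge|\phi(x)\phi(y)|-|\psi(x)||\psi(y)| .
\end{align*}
The left-hand sides add up to at least $2|\phi(x)\phi(y)|$, so their squares add up to at least
$2|\phi(x)\phi(y)|^2$. Thus $\LL\ge0$. The first term of \eqref{energy} is $\int|\nabla\Psi|^2$,
so the first bound in \eqref{H1} follows from the conservation laws. It implies the second bound
in \eqref{split} and, by \eqref{gram}, also \eqref{row}.

Regard $S=\sh(k)$ as an operator. Then $\ch(k)=(1+S^*S)^{1/2}$ and $\sh(2k)=2S\ch(k)$, so
\[
R=\phi\otimes\phi+\frac1NS(\ch(k)-1)=\phi\otimes\phi+\frac1NSYS,
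\qquad Y=(\ch(k)+1)^{-1}S^* .
\]
Here $YY^*=(\ch(k)-1)(\ch(k)+1)^{-1}\le1$. The $L^2$ norm of a kernel is its Hilbert-Schmidt
norm, and therefore
\[
\|\la\nabla_x\ra\la\nabla_y\ra R\|
\le\|\phi\|_{H^1}^2+\frac1N\|\la\nabla_x\ra S\|\,\|\la\nabla_y\ra S\|\lesssim1 .
\]
This completes the proof of \eqref{split}, which in turn gives $\|\Lambda\|_{H^1}\lesssim1$.
\end{proof}

\begin{proposition}[Interaction Morawetz estimate]\label{morawetz}
Define $r(t)\ge0$ by
\[
r(t)^2=\iint\frac{\rho(x)\rho(y)+|(\nabla_x+\nabla_y)\Gamma(x,y)|^2}{\la x-y\ra^7}\,dx\,dy .
\]
Then $\int_0^\infty r(t)^2dt\lesssim1$.
\end{proposition}

The proof is in Section \ref{pfmorawetz}.

\subsection{The right-hand side of \eqref{leq} in weighted norms}
Let $B(t)$ be the sum of the direct and exchange operators,
\[
(Bf)(x)=(V_N*\rho)(x)f(x)+\int V_N(x-z)\bar\Gamma(x,z)f(z)\,dz .
\]
It is bounded, self-adjoint and norm continuous in $t$. Let $V_N\Lambda$ denote the kernel
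$V_N(x-y)\Lambda(x,y)$, and put
\[
Q=2(V_N*|\phi|^2)(x)\phi(x)\phi(y)-(V_N\Lambda)\circ\Gamma,\qquad Q^\sharp(x,y)=Q(y,x).
\]
Since $\Lambda$ is symmetric and $\Gamma$ is Hermitian, \eqref{leq} reads
\[
\Big\{\frac1i\partial_t+H+B_x+B_y\Big\}\Lambda=Q+Q^\sharp .
\]
In what follows $D=\partial_x^\alpha\partial_y^\gamma$ with $|\alpha|\le1$ and $|\gamma|\le1$,
and $|D|=|\alpha|+|\gamma|$. The function $D\Lambda$ solves \eqref{lineq} with right-hand side
\begin{equation}\label{FD}
F_D=D(Q+Q^\sharp)-[D,v]\Lambda-[D,B_x+B_y]\Lambda .
\end{equation}
For $j=0,1$ set
\[
\kappa_j(t)=\sum_{|D|\le j}\|\chi D\Lambda(t)\|,\qquad\KK_j=\|\kappa_j\|_{L^2[0,T]} .
\]
By \eqref{H1}, $\kappa_j(t)\lesssim1$. In particular $\KK_j$ is finite.

\begin{proposition}\label{rhs}
The operator $B$ satisfies \eqref{Bhyp}, and
\[
\|F_D\|_Z\lessapprox
\begin{cases}
1+\KK_0^{4/5}&\text{if }|D|=0,\\
1+\KK_0+\KK_1^{4/5}&\text{if }|D|=1,\\
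1+\KK_1&\text{if }|D|=2.
\end{cases}
\]
\end{proposition}

This follows from the two preceding propositions and H\"older's inequality. The details are in
Section \ref{appendix}.

\subsection{Polynomial bounds for $\Lambda$ and its derivatives}
Apply Theorem \ref{lin} and Proposition \ref{rhs} to $D\Lambda$ with $|D|\le1$. The data are
bounded by \eqref{H1}, so
\[
\KK_0\lessapprox1+\KK_0^{4/5},\qquad\KK_1\lessapprox1+\KK_0+\KK_1^{4/5}.
\]
If $b\ge1$ and $0\le\KK<\infty$, then $\KK\le b(1+\KK^{4/5})$ implies $\KK\le(2b)^5$. Hence
$\KK_0\lessapprox1$, and then $\KK_1\lessapprox1$. For $D=\partial_{x_j}\partial_{y_l}$, the same
two results now give
\[
\|\partial_{x_j}\partial_{y_l}\Lambda\|_{L^\infty_T}
\lessapprox\|\partial_{x_j}\partial_{y_l}\Lambda(0)\|+1+\KK_1\lessapprox1 .
\]
Finally, $\||\nabla_x||\nabla_y|\Lambda\|^2=\sum_{j,l}\|\partial_{x_j}\partial_{y_l}\Lambda\|^2$,
and no constant depends on $T$. This proves Theorem \ref{poly}. \qed

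\section{Proof of Proposition \ref{morawetz}}\label{pfmorawetz}

Interaction Morawetz estimates originate in \cite{CKSTT}. For the Hartree equation see \cite{GV},
\cite{GMI}. For the present system see \cite{Chong}, \cite{CGMZ}, where the weight is $|x|$; we
symmetrize the potential term as is done there. With the smooth weight $\la x\ra$ there are no
singular terms to justify. Extracting a derivative of the density from the kinetic term is an idea
of \cite{PlV} and \cite{CGT}, which we apply off the diagonal.

\subsection{Local conservation laws}
Repeated indices are summed. Let
\[
J=\im\la\Psi,\nabla\Psi\ra,\qquad\sigma_{jl}=\re\la\partial_j\Psi,\partial_l\Psi\ra,
\qquad\partial_j^\pm=\partial_{x_j}\pm\partial_{y_j}.
\]
On the diagonal $y=x$, the operator $\partial_j^+$ becomes $\partial_j$, and \eqref{gram} gives
\[
\partial_j^-\bar\Gamma=2iJ_j,\qquad
\partial_j^-\partial_l^-\bar\Gamma=\partial_j\partial_l\rho-4\sigma_{jl}.
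\]
Equation \eqref{geq} says that
$\partial_t\bar\Gamma=i\partial_l^+\partial_l^-\bar\Gamma-i\mathcal N$, where $-\mathcal N$ is its
right-hand side. At $y=x$ the factor $V_N(x-z)-V_N(y-z)$ vanishes, and the expression in braces
which multiplies it equals $\LL(x,z)$. So, on the diagonal,
\[
\mathcal N=0,\qquad\partial_j^-\mathcal N=2\int\partial_jV_N(x-z)\LL(x,z)\,dz .
\]
Restricting the equation and its $\partial_j^-$ derivative to the diagonal, we obtain
\begin{equation}\label{local}
\begin{aligned}
\partial_t\rho&=-2\,\partial_lJ_l,\\
\partial_tJ_j&=\frac12\partial_j\Delta\rho-2\,\partial_l\sigma_{jl}
-\int\partial_jV_N(x-z)\LL(x,z)\,dz .
\end{aligned}
\end{equation}

\subsection{The interaction Morawetz estimate}
With $a(x)=\la x\ra$, let
\[
M(t)=\iint\nabla a(x-y)\cdot J(x)\,\rho(y)\,dx\,dy .
\]
By \eqref{H1}, $|M(t)|\lesssim1$. For fixed $N$, the functions $\rho$, $J$, $\sigma$ and those of
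their derivatives that occur below are integrable, while the derivatives of $a$ are bounded. We may
therefore insert \eqref{local} and integrate by parts. Using \eqref{a}, and the fact that
$\nabla^2a$ is even, we get
\begin{equation}\label{virial}
M'(t)=\frac{15}2\iint\frac{\rho(x)\rho(y)}{\la x-y\ra^7}\,dx\,dy
+\iint\partial_j\partial_la(x-y)\,\Theta_{jl}(x,y)\,dx\,dy+P,
\end{equation}
where
\begin{align*}
\Theta_{jl}(x,y)&=\sigma_{jl}(x)\rho(y)+\rho(x)\sigma_{jl}(y)-2J_j(x)J_l(y),\\
P&=-\iiint\rho(y)\,\nabla a(x-y)\cdot\nabla V_N(x-z)\,\LL(x,z)\,dx\,dy\,dz .
\end{align*}

Since $\LL$ is symmetric and $\nabla V_N$ is odd, in $P$ we may replace $\nabla a(x-y)$ by
$\frac12(\nabla a(x-y)-\nabla a(z-y))$. This vector has non-negative inner product with $x-z$,
because $a$ is convex. By \eqref{Vhyp}, $-\nabla V_N(x-z)$ is a non-negative multiple of $x-z$.
As $\LL\ge0$, we conclude that $P\ge0$.

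For the middle term of \eqref{virial} we use a Galilean boost, as in \cite{DM}, for instance. Fix
$x$, $y$ and a unit vector $\omega\in\R^3$. Choose $\lambda\in\R$ with
$\omega\cdot J(x)=\lambda\rho(x)$; this is possible because $J$ vanishes where $\rho$ does. The
function $\Phi=(\omega\cdot\nabla-i\lambda)\Psi$ satisfies
\[
|\Phi|^2=\omega_j\omega_l\sigma_{jl}-2\lambda\,\omega\cdot J+\lambda^2\rho .
\]
By the choice of $\lambda$ and by \eqref{gram},
\begin{align*}
\omega_j\omega_l\Theta_{jl}(x,y)&=|\Phi(x)|^2|\Psi(y)|^2+|\Psi(x)|^2|\Phi(y)|^2,\\
\omega\cdot(\nabla_x+\nabla_y)\Gamma(x,y)&=\la\Phi(x),\Psi(y)\ra+\la\Psi(x),\Phi(y)\ra .
\end{align*}
Hence $\omega_j\omega_l\Theta_{jl}\ge\frac12|\omega\cdot(\nabla_x+\nabla_y)\Gamma|^2$. Let
$\omega$ run through an orthonormal eigenbasis of $\nabla^2a(x-y)$. By \eqref{a},
\[
\partial_j\partial_la(x-y)\,\Theta_{jl}(x,y)
\ge\frac{|(\nabla_x+\nabla_y)\Gamma(x,y)|^2}{2\la x-y\ra^3}.
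\]
Thus $M'(t)\ge\frac12r(t)^2$. Since $M$ is bounded, integration in $t$ finishes the proof. \qed

\section{Appendix: Proof of Proposition \ref{rhs}}\label{appendix}

We begin with two fixed time estimates. Let $\mu=\chi*\rho$. Both $\chi(x-z)\chi(x-z')$ and its
integral in $x$ are $O(\la z-z'\ra^{-7})$, so $\|\mu\|_{L^\infty}+\|\mu\|_{L^2}\lesssim r$. Also
$\|\mu\|_{L^\infty}+\|\mu\|_{L^1}\lesssim1$. It follows that
$\|\mu\|_{L^\infty}\lesssim r^{2/5}$ and
$\|\mu\|_{L^{5/4}}\le\|\mu\|_{L^1}^{3/5}\|\mu\|_{L^2}^{2/5}\lesssim r^{2/5}$. Therefore
\begin{equation}\label{mu}
|\mu|_*\lesssim r,\qquad|\sqrt\mu\,|_*\lesssim r^{1/5}.
\end{equation}
All the non-local terms are handled by the following lemma.

\begin{lemma}\label{kernel}
Let $G,f\in L^2(\R^6)$, and suppose $G(x,z)=0$ unless $\chi(x-z)=1$. Then
$(G\circ f)(x,y)=m(x)g(x,y)$, where $\|g\|\le\|G\|$ and
\[
m(x)=\Big(\iint\chi(x-z)|f(z,y)|^2dz\,dy\Big)^{1/2}.
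\]
Moreover, $|m|_*\lesssim\|f\|$.
\end{lemma}

\begin{proof}
Cauchy-Schwarz in $z$ gives
\[
\int|(G\circ f)(x,y)|^2dy\le m(x)^2\int|G(x,z)|^2dz .
\]
Take $g=(G\circ f)/m$ where $m>0$, and $g=0$ elsewhere. The last claim follows from
$\|m\|_{L^2}+\|m\|_{L^\infty}\lesssim\|f\|$.
\end{proof}

We now go through the terms of \eqref{FD}.

\smallskip
\emph{The terms containing $B$.} The operator $B$ is the sum of multiplication by $V_N*\rho$ and
the integral operator with kernel $V_N(x-z)\bar\Gamma(x,z)$. The commutator $[\partial_j,B]$ has
the same form, with multiplier $\partial_jV_N*\rho$ and kernel
\[
V_N(x-z)(\partial_{x_j}+\partial_{z_j})\bar\Gamma(x,z).
\]
Both multipliers are $\lessapprox\mu$ in absolute value. Both kernels have $L^2$ norm
$\lessapprox r$, by \eqref{gram} and the definition of $r$. So \eqref{normalize}, \eqref{mu},
Lemma \ref{kernel} and Proposition \ref{morawetz} give
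\[
\|B_xu\|_{Z_x}+\|[\partial_j,B]_xu\|_{Z_x}
\lessapprox\|r\|_{L^2[0,T]}\|u\|_{L^\infty_T}\lesssim\|u\|_{L^\infty_T}.
\]
This proves \eqref{Bhyp}. Moreover, $[D,B_x]\Lambda$ is either zero or of the form
$[\partial_j,B]_x\partial_y^\gamma\Lambda$ with $|\gamma|\le1$. By \eqref{H1} and symmetry,
\[
\|[D,B_x+B_y]\Lambda\|_Z\lessapprox1 .
\]

\smallskip
\emph{The term containing $v$.} If $|D|=0$ it is absent. Otherwise $[D,v]\Lambda$ is a sum of
terms $\pm\chi\cdot(\partial^\nu v)D'\Lambda$ with $|\nu|\le2$ and $|D'|<|D|$. Since $\chi$ is a
weight and $|\partial^\nu v|\lessapprox\chi$,
\[
\|[D,v]\Lambda\|_Z\lessapprox\KK_{|D|-1}.
\]

\smallskip
\emph{The first term of $Q$.} Applying $D$ to it produces terms
\[
(\partial^\nu V_N*|\phi|^2)(x)\;\partial^{\nu'}\phi(x)\,\partial^\gamma\phi(y),
\qquad|\nu|,|\nu'|,|\gamma|\le1 .
\]
The first factor is $\lessapprox\mu$ in absolute value, because $|\phi|^2\le\rho$. The product of
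the other two is bounded in $L^2(\R^6)$, by \eqref{H1}. By \eqref{normalize} and \eqref{mu}, each
term has $Z$ norm $\lessapprox\|r\|_{L^2[0,T]}\lesssim1$.

\smallskip
\emph{The second term of $Q$.} We have $D((V_N\Lambda)\circ\Gamma)=G\circ f$ with
$G=\partial_x^\alpha(V_N\Lambda)$ and $f=\partial_y^\gamma\Gamma$. Since
$\kappa_{|\alpha|}\lesssim1$,
\[
\|G\|\lessapprox\kappa_{|\alpha|}\lesssim\kappa_{|\alpha|}^{4/5}.
\]
By \eqref{row}, the function $m$ of Lemma \ref{kernel} satisfies $m\lesssim\sqrt\mu$, so
$|m|_*\lesssim r^{1/5}$ by \eqref{mu}. Now \eqref{normalize} and H\"older's inequality in time give
\[
\|G\circ f\|_Z\lessapprox\big\|r^{1/5}\kappa_{|\alpha|}^{4/5}\big\|_{L^2[0,T]}
\le\|r\|_{L^2[0,T]}^{1/5}\,\KK_{|\alpha|}^{4/5}\lesssim\KK_{\min(|D|,1)}^{4/5}.
\]

The same bounds hold for $DQ^\sharp$, by exchanging $x$ and $y$. Adding the four contributions,
and using $\KK_1^{4/5}\le1+\KK_1$ when $|D|=2$, we obtain Proposition \ref{rhs}. \qed

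\end{document}
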